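\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\K}{{\mathbb K}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\as}{{\mathrm{as}}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Asymptotic representations and a-T-menability]
{Asymptotic representations of the reduced $C^*$-algebra of an
a-T-menable group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct asymptotic representations of the reduced $C^*$-algebra of
any countable group with the Haagerup property. All extensions of this
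algebra turn out to be semi-invertible, and modulo the asymptotically
split ones they form the group $KK^1$. Semi-invertibility fails for
infinite residually finite groups with property T. For an arbitrary
separable $C^*$-algebra, we characterize the semi-invertible extensions
by the compact operators in terms of the asymptotic tensor norm.
\end{abstract}

\maketitle

\section{Introduction}

An extension $\tau:A\to Q(B)=M(B)/B$ of a separable $C^*$-algebra $A$ by
a stable $\sigma$-unital $C^*$-algebra $B$ is {\it asymptotically split}
if there is an asymptotic homomorphism $\varphi_t:A\to M(B)$ \cite{CH}
consisting of lifts of $\tau$. It is {\it semi-invertible} if
$\tau\oplus\tau'$ is asymptotically split for some extension $\tau'$
\cite{MT1}. For $B=\K$, the algebra of compact operators, this is a
question about the supply of {\it asymptotic representations} of $A$,
that is, of asymptotic homomorphisms $A\to\B(H)$.

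Manuilov \cite{M} used the Pimsner--Voiculescu path of representations
\cite{PV} to build an asymptotic representation of $C^*_r(\mathbb F_2)$
containing the tails of the Haagerup--Thorbj\o rnsen sequence \cite{HT}.
He deduced that the corresponding non-invertible extension is
semi-invertible, and conjectured the same for all extensions of
$C^*_r(\mathbb F_2)$. Thomsen \cite{Th} proved this for $B=\K$. Seebach
and Thomsen \cite{ST} treated free products of amenable groups and all
$B$, and computed the resulting group of extensions. Manuilov and
Thomsen \cite{MT4} allowed amalgamation over a finite subgroup, under a
$KK$-theoretic condition, and direct factors that are finite or
$\mathbb Z^k$. They also treated many full group $C^*$-algebras. We know
of no further results for reduced group $C^*$-algebras, in particular
none for hyperbolic surface groups or $\mathbb F_2\times\mathbb F_2$.

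All the groups in these results on reduced algebras are a-T-menable
(have the Haagerup property), and we show that this hypothesis alone
suffices. For any countable a-T-menable group $G$, every sequence of
representations converging strongly to the regular one fits into an
asymptotic representation of $C^*_r(G)$ (Theorem \ref{seq}). Every
extension of $C^*_r(G)$ or $C^*(G)$, by any $B$, becomes asymptotically
split after adding an invertible extension (Theorem \ref{main}), and the
resulting group is $KK^1$ (Corollary \ref{KK}).

We also determine the limits of such results. An extension of an
arbitrary separable $C^*$-algebra by $\K$ is semi-invertible exactly
when the tensor norm obstruction of \cite{MT2,MT3} vanishes (Theorem
\ref{crit}). For a lattice $G$ in a simple Lie group with trivial
centre, all extensions of $C^*_r(G)$ are semi-invertible exactly when
$G$ is a-T-menable (Corollary \ref{lattice}).

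The earlier proofs for reduced algebras need a free product
decomposition, both to produce a path of representations and to lift
extensions to $C^*(G)$. We use paths of approximate representations
instead. A duality argument shows that the only obstruction to their
existence is a projection, and a fixed point argument shows that
a-T-menable groups have no such projections.

Groups are countable and Hilbert spaces are separable. We write
$\B=\B(\ell^2)$, $\otimes$ for the minimal and $\odot$ for the algebraic
tensor product, $\lambda$ and $\theta$ for the regular and trivial
representations, and $\Delta$ for the map $g\mapsto g\otimes g$. We put
$\chi(t)=\min(1,\max(0,t))$.

\section{Towers of representations}

Fix a group $\Gamma$, a closed ideal $J$ of $F=C^*(\Gamma)$, a positive
contraction $j\in J$, a finite symmetric set $S\subset\Gamma$ containing
$1$, and $\eps\in(0,1]$.

\begin{dfn}
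A {\it tower} is a sequence of unitary representations $\pi_i$ of
$\Gamma$ on $H_i$, $i\geq0$, together with contractions
$T_i:H_i\to H_{i+1}$, such that
$$
T_{i+1}^*T_{i+1}T_i=T_i,\qquad
\|\pi_{i+1}(s)T_i-T_i\pi_i(s)\|\leq\eps,\qquad
\|T_i\pi_i(j)\|\leq\eps
$$
for all $i$ and all $s\in S$. Its {\it base} is
$\ker(1-T_0^*T_0)\subset H_0$.
\end{dfn}

A tower is a scaling element in the sense of Blackadar and Cuntz
\cite{BC}, and their construction turns it into projections.

\begin{lem}\label{path}
Given a tower, put $\Pi=\oplus_i\pi_i$. There is a norm-continuous path
of projections $P_r$, $r\in[0,\infty)$, on $\oplus_iH_i$ such that
\begin{enumerate}
\item the range of $P_0$ contains the base;
\item for $r\geq n$ and $g\in\Gamma$,
\begin{align*}
\|[\Pi(g),P_r]\|&\leq
5\sup\nolimits_{i\geq n}\|\pi_{i+1}(g)T_i-T_i\pi_i(g)\|^{1/2},\\
\|P_r\Pi(j)\|&\leq2\sup\nolimits_{i\geq n}\|T_i\pi_i(j)\|;
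\end{align*}
\item $P_r-P_0$ is compact if $T_i$ has finite rank for all $i<r$;
\item if $H_i=H_n$ and $T_i=1$ for $i\geq n$, then $P_n$ is the
projection onto the $n$-th summand.
\end{enumerate}
\end{lem}

\begin{proof}
Put $T=\sum_i\chi(i+1-r)T_i$ and $D=(1-T^*T)^{1/2}$. If the coefficient
of $T_i$ is non-zero, then that of $T_{i+1}$ is $1$. Hence $DT=0$, and
$v=T+D$ is an isometry. Put $P_r=1-vv^*$. For $r=0$ the operator $v^*$
vanishes on the base, which gives (1). In (3), $v$ changes by a finite
rank operator. In (4), $v$ is the identity on $\oplus_{i<n}H_i$ and the
shift on the remaining summands.

Let $\eta=\sup_{i\geq n}\|\pi_{i+1}(g)T_i-T_i\pi_i(g)\|$; we may assume
$\eta\leq1$. Then $\|[\Pi(g),T]\|\leq\eta$. The inequality
$\|a^{1/2}-b^{1/2}\|\leq\|a-b\|^{1/2}$ gives
$\|[\Pi(g),D]\|\leq(2\eta)^{1/2}$, and the first estimate in (2)
follows. The second follows from $P_r=P_r(1-v)$ and
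$1-v=(1+D)^{-1}T^*T-T$.
\end{proof}

Let $\mathcal T$ be a class of towers in which all $T_i$ have finite
rank. A finite-dimensional subspace of the space of a representation
$\pi$ is {\it covered} if it lies in the base of a tower in $\mathcal T$
with $\pi_0=\pi$. The representation is {\it covered} if all such
subspaces are. For the rest of this section we assume that $\mathcal T$
is {\it admissible}, meaning that
\begin{itemize}
\item the termwise direct sum of two towers in $\mathcal T$ is in
$\mathcal T$;
\item a tower with $T_0$ of finite rank is in $\mathcal T$ if deleting
$(\pi_0,T_0)$ leaves a tower in $\mathcal T$;
\item some non-zero representation $\pi_*$ with $\pi_*(J)=0$ is covered.
\end{itemize}

Let $\mathcal C$ be the set of maps $W^*\sigma(\cdot)W:F\to M_k$,
$k\geq1$, where $\sigma$ is a representation and $W:\C^k\to H_\sigma$ is
a linear map with covered range. It is closed under sums and under
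$\Psi\mapsto c^*\Psi(\cdot)c$ for rectangular matrices $c$.

\begin{lem}\label{step}
There are a finite set $R\subset\Gamma$ and $\delta>0$ with the
following property. Let $\pi$ be a representation on $H$, let
$V:\C^m\to H$ be an isometry, and let
$L=(\pi(g)V)_{g\in R}:(\C^m)^R\to H$. Suppose that
$\|L^*\pi(j)L\|\leq\delta$ and that some $\Psi\in\mathcal C$ satisfies
$\|L^*\pi(s)L-\Psi(s)\|\leq3\delta$ for all $s\in S$. Then the range of
$V$ is covered.
\end{lem}

\begin{proof}
Put $\beta=\eps/24$ and $c=2|S|$. Let $\mu$ be the probability measure
on $\langle S\rangle$ proportional to $c^{-|g|}$, where $|g|$ is the
word length, and put $a=\sum_g\mu(g)\pi(g)VV^*\pi(g)^*$. Then
$\mu(1)VV^*\leq a\leq1$ and $c^{-1}a\leq\pi(s)a\pi(s)^*\leq ca$ for
$s\in S$. Operator monotonicity of $t^\alpha$, $0<\alpha<1$, gives
$$
\|[\pi(s),a^\alpha]\|\leq c^\alpha-1,\qquad
\|(1-a^\alpha)V\|^2\leq1-\mu(1)^\alpha .
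$$
Let $a_R$ be the part of the sum defining $a$ taken over $R$, and put
$h=f(a_R)$, where $f(t)=\min(t^\alpha,Mt)$. Choose $\alpha$ small, then
$M$ and $R$ large, independently of $\pi$ and $V$, so that
$$
\|[\pi(s),h]\|\leq\beta\quad(s\in S),\qquad\|(1-h)V\|\leq\beta .
$$
Since $a_R=L\operatorname{diag}(\mu(g))L^*$ and
$\|\operatorname{diag}(\mu(g))L^*\|\leq1$, we have $h=LY$ with
$\|Y\|\leq M$. Put $\delta=\beta^2/(12M^2)$.

Write $\Psi=W^*\sigma(\cdot)W$ and put $T'=WY$. Then
$$
\|T'^*\sigma(s)T'-h\pi(s)h\|\leq\beta^2/4\qquad(s\in S).
$$
Expanding $Z^*Z$ for $Z=\sigma(s)T'-T'\pi(s)$ into four terms gives
$\|Z\|^2\leq\|[\pi(s),h]\|^2+\beta^2$, so $\|Z\|\leq2\beta$. The case
$s=1$ gives $\|T'\|\leq1+\beta$, $\|(1-T'^*T')V\|\leq3\beta$ and
$\|T'\pi(j)\|^2\leq\|h\pi(j)h\|+\beta^2/4\leq\beta^2$.

Let $U$ be the isometry in the polar decomposition of $T'V$. Then
$\|U-T'V\|\leq3\beta$, and hence $\|U^*T'(1-VV^*)\|\leq7\beta$. The
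contraction
$$
T=UV^*+(1+\beta)^{-1}(1-UU^*)T'(1-VV^*)
$$
therefore satisfies $\|T-T'\|\leq11\beta$. Also $T^*TV=V$, and the range
of $T$ lies in that of $W$. So we may put $(\pi,T)$ in front of a tower
covering the range of $W$.
\end{proof}

The next result says that a failure of covering is always detected by a
projection. Its proof uses matricial separation, in the spirit of
\cite{EW}.

\begin{prop}\label{alt}
There are a self-adjoint $X\in F\odot\B$ and a projection $p$ in
$\mathcal A=(F\otimes\B)/(J\otimes\B)$ with the following properties.
\begin{itemize}
\item[(a)] $(\sigma\otimes\id)(X)\leq0$ for every covered representation
$\sigma$.
\item[(b)] Every unital $*$-homomorphism on $\mathcal A$ that sends $X$
to an element $\leq0$ annihilates $p$.
\item[(c)] Let $\pi$ be a representation on $\ell^2$ with
$\pi(J)\subset\K$, such that the induced map
$\mathcal A\to(\B\otimes\B)/(\K\otimes\B)$ annihilates $p$. Then, for
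some $n$, all finite-dimensional subspaces orthogonal to the first $n$
basis vectors are covered.
\end{itemize}
\end{prop}

\begin{proof}
Let $f_l$, $1\leq l\leq2|S|$, be the real and imaginary parts of the
elements of $S$. Consider elements $x=\sum_lf_l\otimes x_l$ with
$x_l=x_l^*\in M_k$. Call $x$ {\it normalized} if all $\|x_l\|\leq1$, and
{\it negative} if $(\Psi\otimes\id)(x)\leq0$ for all
$\Psi\in\mathcal C$. Take a sequence that is dense among the normalized
negative elements of each size, repeat each term infinitely often, and
let $X$ be the direct sum. Then (a) holds. Moreover
$X^{(\infty)}$ is unitarily equivalent to $X$, and there are isometries
$s_1,s_2\in1\otimes\B$ with orthogonal ranges that commute with $X$.

{\it Step 1.} Put $j'=|R|\sum_{g\in R}g^{-1}jg$. In the notation of
Lemma \ref{step}, let $\Theta=L^*\pi(\cdot)L:F\to M_k$. We claim that
the range of $V$ is covered if
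\begin{equation}\label{test}
(\Theta\otimes\id)(X)\leq\delta\quad\text{and}\quad
V^*\pi(j')V\leq\delta .
\end{equation}
The norm of a positive block matrix is at most the sum of the norms of
its diagonal blocks, so $\|L^*\pi(j)L\|\leq\delta$. It remains to show
that $\inf_{\Psi\in\mathcal C}\max_l\|\Theta(f_l)-\Psi(f_l)\|\leq\delta$.

Suppose not, and let $\zeta=\sum_ie_i\otimes e_i\in\C^k\otimes\C^k$. The
Hahn--Banach theorem gives $x=\sum f_l\otimes x_l$ with
$\sum_l\tr|x_l|=1$ such that
$\langle(\Theta\otimes\id)(x)\zeta,\zeta\rangle>\delta$, while
$\langle(\Psi\otimes\id)(x)\zeta,\zeta\rangle\leq0$ for all
$\Psi\in\mathcal C$ of size $k$. Every vector of $\C^n\otimes\C^k$ has
the form $(c\otimes1)\zeta$, so $x$ is negative. With
$b=(\sum_l|x_l|)^{1/2}$ we can write $x=(1\otimes b)x'(1\otimes b)$,
where $x'$ is normalized and negative. Then (\ref{test}) gives
$\langle(\Theta\otimes\id)(x)\zeta,\zeta\rangle\leq\delta\tr b^2=\delta$,
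a contradiction.

{\it Step 2.} Put $\gamma=\delta/(8|R|)$, and let $x\in F\otimes M_m$ be
normalized and negative. We claim that there are operators
$c_g:\C^m\to\ell^2$, $g\in R$, and a positive $z\in M_m$ such that, with
$y=\sum_{g\in R}g\otimes c_g$,
\begin{equation}\label{cert}
x-\gamma\leq y^*Xy-\delta\,1\otimes\sum\nolimits_gc_g^*c_g
+(j'-\delta)\otimes z .
\end{equation}
The self-adjoint elements dominated by such right-hand sides form a
convex cone; to add two of them, use $s_1$ and $s_2$. If the claim
fails, then $x$ is not in the closure of this cone. So some hermitian
functional $\omega$ is $\leq0$ on the cone and has $\omega(x)>0$. The
cone contains all elements $\leq0$, so $\omega$ is positive. Write
$\omega=\langle(\pi\otimes\id)(\cdot)\xi,\xi\rangle$ with
$\xi=\sum\xi_i\otimes e_i\in H\otimes\C^m$, and let $V$ be an isometry
onto $N=\operatorname{span}\{\xi_i\}$.

The vectors $(1\otimes c)\xi$ exhaust $N\otimes\ell^2$. Hence the
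inequalities $\omega\leq0$ for $z=0$, and for all $c_g=0$, are exactly
the two conditions (\ref{test}). Thus $N$ is covered, which forces
$\omega(x)\leq0$. This contradiction proves the claim.

Applying $\pi_*\otimes\id$ to (\ref{cert}) gives
$\delta(\sum_gc_g^*c_g+z)\leq\gamma+2|S|$. This bound does not depend on
$x$. We may therefore take the direct sum of (\ref{cert}) over the
summands of $X$, and obtain (\ref{cert}) for $x=X$ with $c_g,z\in\B$.
Since $y^*y\leq|R|\,1\otimes\sum_gc_g^*c_g$, it follows that
\begin{equation}\label{gap}
X-\gamma\leq y^*(X-4\gamma)y\qquad\text{in }\mathcal A .
\end{equation}

{\it Step 3.} Let $f:\mathbb R\to[0,1]$ be continuous, equal to $0$ on
$(-\infty,2\gamma]$ and to $1$ on $[3\gamma,\infty)$. Put
$f_0(t)=f(t)(t-\gamma)^{-1/2}$ for $t\geq2\gamma$ and $f_0(t)=0$
otherwise. In $\mathcal A$ define
$$
w=s_1(X-4\gamma)_+^{1/2}\,y\,f_0(X),\qquad v=w+(1-f(X)^2)^{1/2}.
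$$
By (\ref{gap}), $w^*w\geq f(X)^2$. Also $(1-f(X)^2)^{1/2}w=0$. Hence
$v^*v\geq1$, and $p=1-v(v^*v)^{-1}v^*$ is a projection. A homomorphism
as in (b) sends $v$ to $1$, so it sends $p$ to $0$.

Next, $v^*s_2(X-4\gamma)_+=0$, so
$(X-4\gamma)_+=s_2^*ps_2(X-4\gamma)_+$. In the situation of (c) this
gives $(\pi\otimes\id)(X)\leq4\gamma+k$ with $k\in\K\otimes\B$. Now
$4\gamma\|L\|^2\leq\delta/2$, and $\pi(j')$ is compact. So (\ref{test})
holds whenever the range of $V$ is orthogonal to sufficiently many
initial basis vectors.
\end{proof}

\section{A family of approximate representations of $G$}

\begin{dfn}
A group $G$ has {\it no Kazhdan projections} if the kernel of
$\lambda\otimes\id:C^*(G)\otimes\B\to C^*_r(G)\otimes\B$ contains no
non-zero projection.
\end{dfn}

A group is a-T-menable if the constant function $1$ is a pointwise limit
of normalized positive definite functions vanishing at infinity
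\cite{CCJJV}. Such a group is $K$-amenable, that is,
$C^*(G)\to C^*_r(G)$ is a $KK$-equivalence, and both algebras satisfy
the universal coefficient theorem \cite{HK,Tu}. However, $K$-theory
cannot exclude projections whose class is zero, so we argue directly.

\begin{prop}\label{haag}
An a-T-menable group has no Kazhdan projections.
\end{prop}

\begin{proof}
Let $p\in C^*(G)\otimes\B$ be a non-zero projection and put $\eta=1/12$.
Choose a self-adjoint contraction $x=\sum_gg\otimes b_g$ (a finite sum)
with $\|x-p\|\leq\eta$. Choose a normalized positive definite
$\phi\in c_0(G)$ such that the unital completely positive map
$m(g\otimes b)=\phi(g)g\otimes b$ satisfies $\|m(p)-p\|\leq\eta$.

Let $\Omega$ be the set of states $\omega$ with $\omega(p)\geq3/4$. It
is non-empty, convex and weak$^*$ compact. For $\omega\in\Omega$ we have
$\omega(m(x^2))\geq3/4-3\eta=1/2$. The state
$$
\omega'(f)=\omega(m(xfx))/\omega(m(x^2))
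$$
satisfies $\omega'(1-p)\leq2\eta^2$, so it lies in $\Omega$. By the
Schauder--Tychonoff theorem, $\omega'=\omega$ for some
$\omega\in\Omega$.

Put $u(g)=\sup_{\|b\|\leq1}|\omega(g\otimes b)|\leq1$. The fixed point
equation gives
$$
u(g)\leq2\sum\nolimits_{g_1,g_2}\|b_{g_1}\|\,\|b_{g_2}\|\,
|\phi(g_1gg_2)|\,u(g_1gg_2).
$$
This reads $u\leq C\mathcal P(|\phi|u)$, where $C=2(\sum_g\|b_g\|)^2$
and $\mathcal P$ is a convex combination of two-sided translations.
Outside a finite set $Z$ we have $|\phi|\leq1/(2C)$. Hence
$u\leq C\mathcal P1_Z+\frac12\mathcal Pu$, and iteration yields
$$
u\leq C\sum\nolimits_{k\geq0}2^{-k}\mathcal P^{k+1}1_Z\in\ell^1(G).
$$

The coefficients of a finite sum $f=\sum_gg\otimes f_g$ satisfy
$\|f_g\|\leq\|(\lambda\otimes\id)(f)\|$. So
$|\omega(f)|\leq\|u\|_1\|(\lambda\otimes\id)(f)\|$, and by continuity
this holds for all $f$. Since $\omega(p)\neq0$, we get
$(\lambda\otimes\id)(p)\neq0$.
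\end{proof}

\begin{rem}
Suppose that a point-norm continuous path of representations $\pi_s$
joins a representation weakly contained in $\lambda$ to one containing
$\theta$. Then $G$ has no Kazhdan projections. Indeed, for a projection
$p$ in the kernel and any representation $\sigma$, the images of $p$
under $(\sigma\otimes\pi_s)\otimes\id$ form a continuous path of
projections starting at $0$. Such a path exists if $G$ acts on a tree
with amenable stabilizers \cite{Pim}. So the results below that assume
only the absence of Kazhdan projections also apply to
$\mathbb Z^2\rtimes SL_2(\mathbb Z)$, which is not a-T-menable.
\end{rem}

Here is our substitute for the Pimsner--Voiculescu path. The idea of
using \cite{DE} for its last assertion comes from \cite{ST}.

\begin{thm}\label{family}
Let $G$ have no Kazhdan projections. There are completely positive
contractions $\psi_{x,r}:C^*(G)\to\B(H)$,
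$(x,r)\in[0,\infty)\times[0,1]$, and a rank one projection $e$ such
that, for all $a,b\in C^*(G)$,
\begin{enumerate}
\item $\psi_{x,0}=\Lambda$ is a fixed direct sum of a multiple of
$\lambda$ and a zero representation, and $\Lambda(a)e=0$;
\item $\psi_{x,1}(a)e=\theta(a)e$;
\item $\psi_{x,r}(a)$ is norm-continuous in $(x,r)$, and
$\psi_{x,r}(a)-\Lambda(a)$ is compact;
\item $\sup_r\|\psi_{x,r}(ab)-\psi_{x,r}(a)\psi_{x,r}(b)\|\to0$ as
$x\to\infty$.
\end{enumerate}
If $G$ is also $K$-amenable, one can arrange in addition that
\begin{enumerate}
\item[(5)] $\psi_{x,1}(a)=\theta(a)e+U\Lambda(a)U^*$ for a fixed unitary
$U$ with $Ue=e$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\pi$ be any representation of $G$, and let
$N_0\subset N_1\subset\ldots$ be finite-dimensional subspaces with dense
union in $H_\pi$. Take $\Gamma=G$, $J=0$, sets $S_k$ increasing to $G$,
and $\eps_k\to0$. For each $k$ consider the towers with all $T_i$ of
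finite rank and with $\pi_i$ a multiple of $\lambda$ for large $i$. A
quasicentral approximate unit of $\K$ shows that $\lambda$ is covered,
so this class is admissible. By (a) and (b), the projection of
Proposition \ref{alt} lies in the kernel of $\lambda\otimes\id$, so it
is zero. By (c), a copy of $N_k$ in some summand of $\pi^{(\infty)}$ is
covered.

Take a tower covering it, and $n\geq1$ such that $\pi_n$ is a multiple
of $\lambda$. Replace $(\pi_i,T_i)$ by $(\pi_n,1)$ for $i\geq n$. Lemma
\ref{path}, with $[0,n]$ reversed and rescaled, gives a representation
$\Pi^k$ and a path of projections $P^k_r$, $r\in[0,1]$, with compact
differences, that commute with $\Pi^k(S_k)$ up to $5\eps_k^{1/2}$. The
range of $P^k_0$ is invariant, carries a multiple of $\lambda$, and is
orthogonal to the chosen copy of $H_\pi$. The range of $P^k_1$ contains
the copy of $N_k$.

Put $\Pi=\oplus_k\Pi^k$ and $P=\oplus_kP^k_0$. The chosen copies of
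$H_\pi$ span a subspace $H_\pi\otimes\ell^2$. Let $O_x$ be a
norm-continuous path of unitaries on $\ell^2$ with
$O_x^*e_0\in\operatorname{span}(e_k,e_{k+1})$ for $x\in[k,k+1]$. Let
$U_x$ be $1\otimes O_x$, extended by the identity. It commutes with
$\Pi$ and $P$. Put
$$
P(x,r)=U_x\bigl(\oplus_kP^k_{r\chi(2-|x-k|)}\bigr)U_x^*,\qquad
\psi^\pi_{x,r}=P(x,r)\Pi(\cdot)P(x,r).
$$
Only the summands with $|x-k|<2$ can fail to be invariant. So
$\psi^\pi$ satisfies (3) and (4), and $\psi^\pi_{x,0}=P\Pi(\cdot)$.
Identify $H_\pi$ with $H_\pi\otimes e_0$. Then $P(x,1)$ is the identity
on $N_k$ for $x\geq k$. Taking $\pi=\theta$ and $N_k=H_\pi$ proves
(1)--(4).

Now let $G$ be $K$-amenable, and put
$\Lambda_0=\lambda^{(\infty)}\oplus0^{(\infty)}$. The class
$[\theta]\in KK(C^*(G),\C)$ comes from $KK(C^*_r(G),\C)$. By Paschke
duality \cite{Pa} it is therefore represented by a Cuntz pair
$(\Lambda_0,U\Lambda_0U^*)$ with $U$ unitary. So
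$\alpha_0=0\oplus\Lambda_0$ and $\alpha_1=\theta\oplus U\Lambda_0U^*$
form a Cuntz pair of class zero. For such a pair, Dadarlat and Eilers
\cite{DE} provide a representation $\pi$ and a norm-continuous path of
unitaries $v_s\in1+\K$, $s\geq0$, with
$v_s(\alpha_0\oplus\pi)v_s^*\to\alpha_1\oplus\pi$ in the point-norm
topology. We may assume that $v_0=1$, and that $\pi$ is unital, by
moving its zero summand into $\Lambda_0$.

Form $\psi^\pi$ and extend $v_s$ by the identity on
$H_\Pi\ominus H_\pi$. On $H_\pi$, the operators
$\psi^\pi_{x,1}(a)-\Pi(a)$ tend to $0$ strongly for every $a$, and
$v_s-1$ is compact. So, if a continuous function $s(x)$ tends to
infinity slowly enough,
$$
v_{s(x)}(\alpha_0\oplus\psi^\pi_{x,1})(a)v_{s(x)}^*
-(\alpha_1\oplus\psi^\pi_{x,1})(a)\to0 .
$$
Define $\psi_{x,\cdot}$ by concatenating four paths:
$\alpha_0\oplus\psi^\pi_{x,r}$; then
$v_{rs(x)}(\alpha_0\oplus\psi^\pi_{x,1})v_{rs(x)}^*$; then the line
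segment to $\alpha_1\oplus\psi^\pi_{x,1}$; and finally
$\alpha_1\oplus\psi^\pi_{x,1-r}$. Let $e$ be the projection onto the
summand $\theta$ of $\alpha_1$, and extend $U$ by the identity. Then
(1)--(5) hold.
\end{proof}

\section{Asymptotic representations of $C^*_r(G)$}

In this section $G$ has no Kazhdan projections and $\psi_{x,r}$ is the
family of Theorem \ref{family}. We first extend the main theorem of
\cite{M}, using the same sliding of parameters. Our maps are completely
positive on $C^*(G)$, and in general they are only asymptotically
multiplicative.

\begin{thm}\label{seq}
Let $\sigma_n$ be representations of $G$ such that
$\limsup_n\|\sigma_n(a)\|\leq\|\lambda(a)\|$ for all $a\in\C[G]$. If
$x_n\to\infty$ slowly enough, then
$$
\rho_t=\oplus_n(\sigma_n\otimes\psi_{x_n,\chi(n-t)})\circ\Delta
$$
defines an asymptotic representation of $C^*_r(G)$. Each $\rho_t$
contains $\oplus_{n\geq t+1}\sigma_n$ as a direct summand.
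\end{thm}

\begin{proof}
The summands with $n\leq t$ are homomorphisms. So (3) and (4), applied
to group elements, show that $\rho_t$ is an asymptotic representation of
$C^*(G)$. The last assertion follows from (2).

Let $j$ be strictly positive in $I=\ker\lambda$. It remains to arrange
that $\rho_t(j)\to0$, for then we can compose $\rho_t$ with any section
$C^*_r(G)\to C^*(G)$. By Fell's absorption principle,
$(\id\otimes\Lambda)(\Delta(j))=0$. So, by (3), the element
$k_{x,r}=(\id\otimes\psi_{x,r})(\Delta(j))$ lies in $C^*(G)\otimes\K$.
By the same principle it is annihilated by $\lambda\otimes\id$, so it
lies in $I\otimes\K$. The $\sigma_n$ tend to $0$ pointwise on $I$. Hence
$(\sigma_n\otimes\id)(k_{x,r})\to0$ as $n\to\infty$, uniformly for
$(x,r)$ in compact sets. Choose $x_n\to\infty$ with
$\sup_r\|(\sigma_n\otimes\id)(k_{x_n,r})\|\to0$. Since $k_{x,0}=0$, we
get $\rho_t(j)\to0$.
\end{proof}

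Finite-dimensional sequences $\sigma_n$ of this kind exist, for example,
for surface groups \cite{LM} and right-angled Artin groups \cite{MaT}.

For a general extension we replace the direct sum by a quasicentral
partition of unity. This way of lifting a homotopy is due to Manuilov
and Thomsen \cite{MT1}; see also \cite{Sh}.

\begin{thm}\label{main}
Let $G$ have no Kazhdan projections, let $A$ be $C^*_r(G)$ or $C^*(G)$,
and let $B$ be stable and $\sigma$-unital. For every extension
$\tau:A\to Q(B)$ there is an extension $\tau'$ such that
$\tau\oplus\tau'$ is asymptotically split. If $G$ is $K$-amenable, then
$\tau'$ can be chosen invertible. In particular, both conclusions hold
for all a-T-menable groups.
\end{thm}

\begin{proof}
Let $\K=\K(H)$. We regard operators on $H$ as multipliers of
$A\otimes\K$ and of $B\otimes\K$. In the $K$-amenable case we use a
family satisfying (5) and put $e'=1$. Otherwise we put $e'=e$.

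{\it Lifting the family.} By Fell's principle, $\Delta$ defines a
homomorphism $A\to A\otimes C^*(G)$. Let $W\in M(A\otimes\K)$ be the
unitary that acts by $b\otimes\delta_g\mapsto gb\otimes\delta_g$ on each
copy of $A\otimes\ell^2(G)$, and trivially on the null space of
$\Lambda$. Then $W^*(g\otimes\Lambda(g))W=\Lambda(g)$. Hence
\begin{equation}\label{k}
W^*(\id\otimes\psi_{x,r})(\Delta(a))W=\Lambda(a)+k_{x,r}(a),
\qquad k_{x,r}(a)\in A\otimes\K,
\end{equation}
with $k_{x,0}=0$ and $k_{x,1}(a)e=a\otimes e$. Checking on group
elements shows that these contractions are point-norm continuous in
$(x,r)$ and asymptotically multiplicative, uniformly in $r$.

Consider the bounded continuous functions of $(x,r)$ that vanish at
$r=0$. Every such function with values in $Q(B)\otimes\K$ lifts to one
with values in $M(B)\otimes\K$. By the Bartle--Graves theorem we can
choose lifts $\tilde k(a)$ of $(\tau\otimes\id)(k(a))$ that depend
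continuously on $a$ in the supremum norm. Put
$\tilde\psi_{x,r}=\Lambda+\tilde k_{x,r}:A\to M(B\otimes\K)$.

Fix a countable dense $*$-subalgebra $A_0\subset A$ over $\mathbb Q[i]$.
A {\it defect} is one of the functions
$$
\tilde\psi(ab)-\tilde\psi(a)\tilde\psi(b),\quad
\tilde\psi(a+\mu b)-\tilde\psi(a)-\mu\tilde\psi(b),\quad
\tilde\psi(a^*)-\tilde\psi(a)^*,
$$
where $a,b\in A_0$ and $\mu\in\mathbb Q[i]$. A defect $D_{x,r}$ lies in
$M(B)\otimes\K$ and vanishes at $r=0$. Its image in $Q(B)\otimes\K$ is
obtained by applying $\tau\otimes\id$ to the corresponding defect of
(\ref{k}). So this image tends to $0$ as $x\to\infty$, uniformly in $r$.

{\it The splitting.} By uniform continuity on compact sets, choose
$0=x_0<x_1<\ldots\to\infty$ such that, for $a\in A_0$,
\begin{equation}\label{slow}
\sup\bigl\{\|\tilde k_{x_n,r}(a)-\tilde k_{x_{n+1},r'}(a)\|:
|r-r'|\leq x_{n+1}-x_n\bigr\}\to0 .
\end{equation}
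Put $y_n(a)=\tilde k_{x_n,1}(a)e'$, so that
$y_n(a)-y_0(a)\in B\otimes\K$. Choose a quasicentral approximate unit
$u_n$ of $B$ with $u_{n+1}u_n=u_n$ and $u_{-1}=0$, and put
$d_n=(u_n-u_{n-1})^{1/2}\otimes1$. Passing to a subsequence of $(u_n)$,
we arrange that, for all $a\in A_0$ and all defects $D$,
\begin{gather}
\sum\nolimits_n\sup\nolimits_{r,\;x\leq x_{n+1}}
\|[d_n,\tilde k_{x,r}(a)]\|<\infty,\label{qc}\\
\sup\nolimits_r\|d_nD_{x_n,r}\|\to0,\qquad
\|d_n(y_n(a)-y_0(a))\|\to0 .\label{def}
\end{gather}
We have $\sum_nd_n^2=1$ strictly, and $d_nd_m=0$ for $|n-m|>1$. Put
$$
\varphi_t(a)=\sum_nd_n\tilde\psi_{x_n,\chi(x_n-t)}(a)d_n
=\Lambda(a)+\sum_{x_n>t}d_n\tilde k_{x_n,\chi(x_n-t)}(a)d_n .
$$
These maps are equicontinuous in $a$. On a bounded interval of $t$ only
finitely many terms vary. So $\varphi_t(a)$ is continuous in $t$ and
constant modulo $B\otimes\K$.

Write $\varphi_t=\mathcal V^*\Psi_t(\cdot)\mathcal V$, where
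$\mathcal V$ is the isometric column $(d_n)$ and $\Psi_t$ is diagonal.
The matrix $[\Psi_t(a),\mathcal V\mathcal V^*]$ is tridiagonal, and its
$(n,m)$ entry vanishes when $x_n,x_m\leq t$. By (\ref{slow}) and
(\ref{qc}), it tends to $0$ as $t\to\infty$ for $a\in A_0$. Splitting
into even and odd terms, and using (\ref{def}), we also get
$$
\Bigl\|\sum_nd_nD_{x_n,\chi(x_n-t)}d_n\Bigr\|
\leq2\sup_{x_n>t}\sup_r\|d_nD_{x_n,r}\|\to0 .
$$
Therefore $\varphi_t$ is an asymptotic homomorphism. Its constant image
$\kappa:A\to Q(B\otimes\K)$ is thus an asymptotically split extension.

By (\ref{qc}) and (\ref{def}),
$\sum_nd_ny_n(a)d_n-y_0(a)\in B\otimes\K$ for $a\in A_0$. Hence
\begin{equation}\label{kappa}
\kappa(a)e'=\bigl(\Lambda(a)+(\tau\otimes\id)(k_{0,1}(a))\bigr)e',
\qquad a\in A .
\end{equation}
In particular $\kappa(a)e=\tau(a)\otimes e$, so $e$ commutes with
$\kappa$. Since $B$ is stable, this identifies $\kappa$ with
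$\tau\oplus\tau'$, where $\tau'=\kappa-\tau\otimes e$.

{\it Invertibility.} Assume (5) and put $Z=W^*UW$. Then (\ref{kappa})
reads
$$
\tau'(a)=\Lambda(a)+(\tau\otimes\id)(Z\Lambda(a)Z^*-\Lambda(a)).
$$
Let $h$ run through an approximate unit of $\K$ that is quasicentral for
$\Lambda$, and put $z_0=(1-h^2)^{1/2}$. Then $\tau'$ is the point-norm
limit of the completely positive contractions
$$
h\tau'(\cdot)h+z_0\Lambda(\cdot)z_0
=\sum\nolimits_{i=0}^2z_i\Lambda(\cdot)z_i^*,
$$
where $z_1=(1-\tau(1))\otimes h$ and $z_2=(\tau\otimes\id)(hZ)$. Lifting
the $z_i$ gives completely positive lifts of these maps. The liftable
completely positive contractions form a point-norm closed set \cite{Ar}.
So $\tau'$ has a completely positive lift, that is, it is invertible.
\end{proof}

\section{Applications}

\subsection{The group of extensions}

Consider the semigroup of extensions of $A$ by $B$, modulo unitary
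equivalence and addition of asymptotically split extensions. Its group
of invertible elements is denoted by $\Ext^{-1/2}(A,B)$ \cite{MT1}.

\begin{cor}\label{KK}
Let $G$ be a-T-menable, let $A$ be $C^*_r(G)$ or $C^*(G)$, and let $B$
be stable and $\sigma$-unital. Then this semigroup is a group, and the
natural map $KK^1(A,B)=\Ext^{-1}(A,B)\to\Ext^{-1/2}(A,B)$ is an
isomorphism.
\end{cor}

\begin{proof}
Theorem \ref{main} gives the group property and surjectivity. For
injectivity we argue as in \cite{ST}. An asymptotic splitting induces a
right inverse of the quotient map in $K$-theory. So an element of the
kernel has zero boundary maps, and the resulting extensions of
$K$-groups split. It is zero by the universal coefficient theorem.
\end{proof}

For example, a finite-dimensional sequence $\sigma_n$ as in Theorem
\ref{seq} defines the zero element of $\Ext^{-1/2}(C^*_r(G),\K)$,
because its pull-back to $C^*(G)$ splits and $G$ is $K$-amenable. For
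$G=\mathbb F_2$ this was shown in \cite{M}.

\subsection{The asymptotic tensor $C^*$-norm}

Let $A$ be separable and let $c=\sum a_i\otimes b_i\in A\odot\B$. The
left asymptotic tensor norm \cite{MT2} is
$$
\|c\|_\as=\sup\nolimits_\varphi\limsup\nolimits_{t\to\infty}
\bigl\|\textstyle\sum_i\varphi_t(a_i)\otimes b_i\bigr\|,
$$
where $\varphi$ runs over the asymptotic representations of $A$. For an
extension $0\to B\to E\to A\to0$, let $\|c\|_E$ be the norm of $c$ in
$(E\otimes\B)/(B\otimes\B)$. It is unchanged by stabilizing the ideal.
Both norms extend to $C^*$-seminorms on $A\otimes_{\max}\B$.

As observed in \cite{MT2,MT3}, semi-invertibility implies
\begin{equation}\label{obs}
\|c\|_E\leq\|c\|_\as\qquad\text{for all }c\in A\odot\B .
\end{equation}
Indeed, $E\subset M(B)\oplus A$, and a corner of an asymptotic splitting
of $\tau\oplus\tau'$ lifts $\tau$. We now prove the converse for $B=\K$.
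It is an asymptotic counterpart of the Effros--Haagerup lifting theorem
\cite{EH}.

\begin{thm}\label{crit}
For an extension $0\to\K\to E\to A\to0$ of any separable $C^*$-algebra
$A$, the following are equivalent:
\begin{itemize}
\item[(i)] it is semi-invertible;
\item[(ii)] it satisfies $(\ref{obs})$;
\item[(iii)] $\|p\|_E=0$ for every projection $p\in A\otimes_{\max}\B$
with $\|p\|_\as=0$.
\end{itemize}
In particular, all extensions of $A$ by $\K$ are semi-invertible if the
kernel of $A\otimes_{\max}\B\to A\otimes\B$ has no non-zero projections.
\end{thm}

\begin{proof}
Only (iii)$\Rightarrow$(i) remains. Let $(a_k)$ be dense in the
self-adjoint part of $A$, and let $\Gamma$ be free on generators $g_k$.
Map $F=C^*(\Gamma)$ onto the unitization $A^+$ by
$g_k\mapsto\exp(ia_k)$. Let $J$ be the kernel and let $j\in J$ be a
strictly positive contraction. Kirchberg's theorem
$F\otimes\B=F\otimes_{\max}\B$ \cite{Ki} gives
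$\mathcal A=A^+\otimes_{\max}\B$. Exponentials of self-adjoint lifts of
the $\tau(a_k)$ define a representation $\pi$ of $F$ that lifts the
unitized Busby map $\tau$. In particular $\pi(J)\subset\K$.

Given $S$ and $\eps$, let $\mathcal T$ consist of the towers with all
$T_i$ of finite rank for which $\|T_i\pi_i(j)\|\to0$ and
$\|\pi_{i+1}(g)T_i-T_i\pi_i(g)\|\to0$ for every $g$. An asymptotic
representation $\varphi$ of $A$ gives a point-norm continuous family of
representations
$\sigma_t(g_k)=\exp(i\operatorname{Re}\varphi_t(a_k))$ of $F$, with
$\sigma_t(j)\to0$.

For large $t$ the representation $\sigma_t$ is covered. To see this,
take $\pi_i=\sigma_{t_i}$, where $t=t_0<t_1<\ldots\to\infty$ slowly.
Choose finite rank positive contractions $T_i$ that almost commute with
$\pi_i$, with $T_0=1$ on the given subspace and $T_{i+1}T_i=T_i$. The
case $\varphi=0$ shows that $\mathcal T$ is admissible.

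By (a) and (b), the projection $p$ of Proposition \ref{alt} is
annihilated by the homomorphism
$\mathcal A\to C_b([0,\infty),\B\otimes\B)/C_0([0,\infty),\B\otimes\B)$
induced by any $\varphi$. Taking $\varphi=0$ gives
$p\in A\otimes_{\max}\B$, and then $\|p\|_\as=0$. By (iii), the
conclusion of (c) holds for $\pi$, for every $S$ and $\eps$.

Choose finite rank operators $d_n\geq0$ with $\sum d_n^2=1$ and
$\sum_n\|[d_n,\pi(g)]\|<\infty$ for all $g$, such that each basis vector
is annihilated by almost all $d_n$. Let $S_n$ increase to $\Gamma$ and
$\eps_n\to0$ slowly enough. Then, for almost all $n$, the range of $d_n$
lies in the base of a tower in the class associated with
$(S_n,\eps_n)$. For the remaining $n$ use the tower $\pi_i=\pi$,
$T_i=0$. Let $\Pi^n$ and $P^n_r$ be given by Lemma \ref{path}, and put
$$
\Pi=\oplus_n\Pi^n,\qquad P(t)=\oplus_nP^n_{\max(t-n,0)} .
$$
The path $P(t)$ is norm-continuous and constant modulo compact
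operators. The bounds in Lemma \ref{path}(2) tend to $0$ as $t\to\infty$
for each $n$, and as $n\to\infty$ uniformly in $t$. Hence
$[\Pi(g),P(t)]\to0$ and $P(t)\Pi(j)\to0$. So $P(t)\Pi(\cdot)P(t)$,
composed with a section $A\to F$, is an asymptotic splitting of an
extension $\kappa$ of $A$.

Let $\mathcal V$ be the isometry $\xi\mapsto(d_n\xi)_n$, where $d_n\xi$
is placed in the bottom space of the $n$-th tower. Modulo compact
operators, $P(0)\mathcal V=\mathcal V$ and
$\Pi(f)\mathcal V=\mathcal V\pi(f)$ for $f\in F$. Thus $\tau$ is a
direct summand of $\kappa$.
\end{proof}

In \cite{M} the left asymptotic norm was evaluated on particular
elements. We can now compute it on all of them.

\begin{cor}
If $G$ has no Kazhdan projections, in particular if it is a-T-menable,
then $\|\cdot\|_\as=\|\cdot\|_{\max}$ on $C^*_r(G)\odot\B$.
\end{cor}

\begin{proof}
Write $C^*_r(G)$ as a quotient of $E=C^*(\mathbb F_\infty)$. Then
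$\|\cdot\|_E=\|\cdot\|_{\max}$ by \cite{Ki}. Apply Theorem \ref{main}
and (\ref{obs}) to the stabilized extension.
\end{proof}

\subsection{Groups with property T}

Some hypothesis on $G$ is needed in Theorem \ref{main}. The estimate of
the asymptotic norm in the next proof is the argument of \cite{MT3,M},
which builds on \cite{Wa}.

\begin{prop}\label{T}
Let $G$ be residually finite and contain an infinite subgroup $G_0$ with
property T. Then the stabilization of the extension
$0\to I\to C^*(G)\to C^*_r(G)\to0$ is not semi-invertible.
\end{prop}

\begin{proof}
Let $S\ni1$ be a finite symmetric generating set of $G_0$, and put
$a=|S|^{-1}\sum_{s\in S}s$. For some $\alpha\in(0,1)$ the spectrum of
$a$ in $C^*(G_0)$ lies in $[\alpha-1,1-\alpha]\cup\{1\}$. Since $G_0$ is
infinite, $\|\lambda(a)\|\leq1-\alpha$. Let $N_n$ be decreasing normal
subgroups of finite index in $G$ with trivial intersection, and let
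$\sigma_n$ be the representation on $\ell^2(G/N_n)$. Put
$$
c=|S|^{-1}\sum\nolimits_{s\in S}s\otimes(\oplus_n\sigma_n(s))
\in C^*_r(G)\odot\B .
$$

Let $\varphi$ be an asymptotic representation of $C^*_r(G)$, and let
$c_t=\oplus_nc_t^n$ be the real part of
$|S|^{-1}\sum_s\varphi_t(s)\otimes(\oplus_n\sigma_n(s))$. Modulo
functions vanishing at infinity, $t\mapsto c_t$ is the image of $a$
under a homomorphism of $C^*(G_0)$. So there is $t_0$ such that
$\|c^n_t\|\neq1-\alpha/2$ for all $t\geq t_0$ and all $n$. For fixed $n$
the second factor is a matrix algebra, and Fell's principle gives
$\limsup_t\|c^n_t\|\leq1-\alpha$. By continuity in $t$,
$\|c^n_t\|<1-\alpha/2$ for all $t\geq t_0$. Hence
$\|c\|_\as\leq1-\alpha/2$.

Let $\omega_n$ be the vector state of $\sigma_n\otimes\id$ on
$C^*(G)\otimes\B$ given by the normalization of
$\sum_{y\in G/N_n}\delta_y\otimes\delta_y$. It takes the value $1$ on
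the obvious lift of $c$. Its restriction to $C^*(G)$ converges to the
canonical trace, which vanishes on $I$. So any weak$^*$ limit point of
$(\omega_n)$ vanishes on $I\otimes\B$. Thus $\|c\|_{C^*(G)}=1$, and
(\ref{obs}) fails.
\end{proof}

\begin{cor}\label{lattice}
Let $G$ be a lattice in a connected non-compact simple Lie group with
trivial centre. All extensions of $C^*_r(G)$ by separable stable
$C^*$-algebras are semi-invertible if and only if $G$ is a-T-menable,
that is, if and only if the Lie group is locally isomorphic to $SO(n,1)$
or $SU(n,1)$.
\end{cor}

\begin{proof}
In the listed cases $G$ is a-T-menable, and otherwise it has property T
\cite{CCJJV}. In the latter case it is an infinite finitely generated
linear group, hence residually finite. Apply Theorem \ref{main} and
Proposition \ref{T}.
\end{proof}

We do not know whether the absence of Kazhdan projections is necessary
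for semi-invertibility of all extensions of $C^*_r(G)$ in general.

\end{document}
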